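\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\title{On rational singularities in characteristic $p$\\ that are not Du Bois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In characteristic zero a rational singularity is Du Bois. Steenbrink
\cite{Ste} proved this for isolated singularities and conjectured it in
general, and his conjecture was settled in \cite{Kov} and \cite{Sai}.
Singularities of dense $F$-injective type are Du Bois as well
(\cite{Sch}). For a normal isolated singularity, with a log resolution
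$\pi:Y\to X$ and reduced exceptional divisor $E$, to be Du Bois means
that
$$R^i\pi_*\cO_Y(-E)=0\quad\mbox{for all } i>0.\eqno(*)$$
In characteristic $p$ one has $(*)$ if $Y$ is Frobenius split compatibly
with $E$ (\cite{MvdK}), and one has it in degree $\dim X-1$ if $X$ is of
log canonical type (\cite{Kaw2}). A related vanishing theorem for
rational singularities is proved in \cite{Kaw1}. The familiar
counterexamples to local vanishing, such as those in \cite{Tot} and
\cite{BBK}, are not rational, and as far as we know it has remained
undecided whether rationality implies $(*)$.

We show that, in every characteristic $p>0$, it does so in dimension at
most three and in no higher dimension. From dimension five on our
examples are moreover $F$-rational, hence $F$-injective. They all come
from the family in theorem \ref{family}.

We work over an algebraically closed field $k$ of characteristic $p>0$.
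A \emph{log resolution} of an isolated singularity $o\in X$ is a
projective morphism $\pi:Y\to X$ with $Y$ smooth, which is an isomorphism
over $X\setminus\{o\}$ and for which $E=\pi^{-1}(o)_{\rm red}$ is a simple
normal crossing (snc) divisor. \emph{Rational} is meant in the strong
sense of \cite{KKMS}: $X$ is normal and has a resolution with
$R^i\pi_*\cO_Y=R^i\pi_*\omega_Y=0$ for $i>0$. Then $X$ is Cohen-Macaulay.

\begin{theor}\label{family}
There is a smooth fourfold $V$, projective over $\bA^1=\Spec k[t]$, such
that:\\
1. $H^0(V,\cO_V)=k[t]$ and $H^i(V,\cO_V)=0$ for $i>0$.\\
2. The reduced fibre $G$ over $t=0$ is an snc divisor.\\
3. For some component $G_1$ of $G$ the restriction
$H^2(G,\cO_G)\to H^2(G_1,\cO_{G_1})$ is nonzero.
\end{theor}

\begin{theor}[Rational does not imply Du Bois]\label{main}
For every $d\geq4$ there are an affine variety $X$ of dimension $d$,
smooth outside one point $o$, and a log resolution $\pi:Y\to X$, such
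that:\\
1. $X$ has rational singularities.\\
2. $R^3\pi_*\cO_Y(-E)\cong H^2(E,\cO_E)\neq0$.\\
3. If $d\geq5$, then $X$ is $F$-rational.
\end{theor}

\begin{theor}\label{positive}
Let $\pi:Y\to X$ be a log resolution of an isolated rational
singularity. Then Frobenius is nilpotent on $H^i(E,\cO_E)$ for $i>0$, and
$(*)$ holds in each of the following cases:\\
1. $E$ is Frobenius split.\\
2. $\dim X\leq3$.
\end{theor}

\begin{remark}
Theorem \ref{main} does not depend on how one sets up the Du Bois complex
$\underline\Omega^0$ in characteristic $p$. Any version that equals $\cO$
on smooth varieties and has the usual triangle for abstract blow-ups
equals $\cO_E$ on $E$. It therefore has
$\cH^3(\underline\Omega^0_X)=R^3\pi_*\cO_Y(-E)\neq0$. We do not decide
whether $(*)$ holds for $F$-pure or strongly $F$-regular singularities,
nor whether an example with $d=4$ can also be $F$-rational.
\end{remark}

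\section{Proofs}
No general resolution of singularities is assumed. We use the following
two results.

\medskip\noindent
(A) (\cite[Theorems 1 and 2]{CR}.) Let $\rho:M'\to M$ be proper and
birational with $M'$ smooth. If $M$ has rational singularities, or is the
quotient of a smooth variety by a finite group of order prime to $p$,
then $R\rho_*\cO_{M'}=\cO_M$.

\medskip\noindent
(B) Let a finite group $\Gamma$ of order prime to $p$ act faithfully on a
smooth quasi-projective variety $M$, preserving a normal crossing divisor
$\Delta$. Then there is a projective birational morphism $V\to M/\Gamma$,
with $V$ smooth, such that the preimage of $\Delta/\Gamma$ is contained
in an snc divisor. Indeed, Gabber's modification theorem
\cite[Exp.~VIII, Theorem 1.1]{ILO} gives an equivariant projective
modification whose quotient is log regular \cite[Exp.~VI]{ILO}, and that
quotient is resolved by \cite{Niz}.

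\medskip
Note also that for a log resolution of an isolated rational singularity
the sequence $0\to\cO_Y(-E)\to\cO_Y\to\cO_E\to0$ gives
\begin{equation}\label{shift}
R^1\pi_*\cO_Y(-E)=0,\qquad
R^{i+1}\pi_*\cO_Y(-E)\cong H^i(E,\cO_E)\quad(i>0).
\end{equation}

\subsection{Proof of \ref{main}, parts 1 and 2.}\label{cone}
Let $V$ be as in theorem \ref{family}, which is proved in \ref{pfamily}.
We use a relative form of sweeping out a cone by hyperplane sections,
cf.\ \cite{Pin}.

Choose a very ample line bundle $L$ on $V$ with
$H^i(V,L^j)=H^i(V,\omega_V\otimes L^j)=0$ for $i,j>0$, and a finite
dimensional subspace $\Lambda\subset H^0(V,L)$ that embeds $V$ in a
projective space. Put $r=d-4$, $P=V\times\bP^r$ and
$H=L\boxtimes\cO(1)$. Let $u_0,\dots,u_r$ be the coordinates on $\bP^r$
and take
$$\ell=\ell_0u_0+\dots+\ell_ru_r\in H^0(P,H)$$
with $\ell_i\in\Lambda$ general. By Bertini its divisor $D$ is smooth and
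$D+G\times\bP^r$ is snc.

Let $T=\Spec_P\bigoplus_{j\geq0}H^j$ and $S=H^0(T,\cO_T)$. The map
$T\to\Spec S$ is projective, sends the zero section onto
$\Spec S/S_+=\bA^1$, and is an isomorphism elsewhere. For $i>0$ we have
$$H^i(T,\cO_T)=\bigoplus_{j\geq0}H^i(P,H^j)=0,\qquad
H^i(T,\omega_T)=\bigoplus_{j\geq1}H^i(P,\omega_P\otimes H^j)=0,$$
where the summand $j=0$ vanishes by part 1 of \ref{family}. By duality
$S$ is Cohen-Macaulay with $\omega_S=H^0(T,\omega_T)$. Put
$$X=\Spec S/(\ell-t^2),$$
let $o\in X$ be the point with ideal $(t,S_+)$, and let $Y_0\subset T$ be
the divisor of $\ell-t^2$. Then $X$ is Cohen-Macaulay of dimension $d$,
and $R\Gamma(Y_0,\cO_{Y_0})=S/(\ell-t^2)$. The map $Y_0\to X$ is an
isomorphism off $o$, and its reduced fibre over $o$ is $G\times\bP^r$.

Trivialize $H$ locally and let $v$ be the fibre coordinate on $T$. Then
$Y_0$ has the equation $\ell v=t^2$. It is smooth where $\ell\neq0$. At a
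point with $\ell=0$ we have $t=0$, and the differential of the equation
is $v\,d\ell$. So $Y_0$ is smooth outside $\{\ell=v=t=0\}$, which has
codimension two. The part of $Y_0$ over $D$ has dimension $d-1$, and the
rest is isomorphic to $P\setminus D$. Hence $Y_0$ is integral and normal.
So is $X$, and $X\setminus\{o\}$ is smooth.

Locally $t^2$ is a unit times a monomial $\prod x_i^{a_i}$ in the
equations of the components of $G\times\bP^r$. Absorbing the unit into
$\ell$, we see that $(Y_0,\{t=0\})$ is toroidal without
self-intersection, with local models $\ell v=\prod x_i^{a_i}$. By
\cite{KKMS} there is a projective toroidal resolution $\rho:Y\to Y_0$
with snc boundary, which is an isomorphism over the smooth locus, and
$R\rho_*\cO_Y=\cO_{Y_0}$. The reduced preimage $E$ of $o$ is the support
of the Cartier divisor $v=0$, so it is a union of boundary components.
Thus $\pi:Y\to X$ is a log resolution with $R\pi_*\cO_Y=\cO_X$. As $X$ is
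Cohen-Macaulay, duality gives $R\pi_*\omega_Y=\omega_X$. This proves
part~1.

Let $E_1\subset E$ be the strict transform of $G_1\times\bP^r$. Take a
class in $H^2(G,\cO_G)$ that is nonzero on $G_1$, and pull it back along
$E\to G\times\bP^r\to G$. By (A) the result is nonzero on $E_1$. So
$H^2(E,\cO_E)\neq0$, and part 2 follows from (\ref{shift}).\qed

\medskip
We write $\Tr:F_*\omega\to\omega$ for the Cartier operator on top forms,
and also for its twists.

\begin{lemma}\label{trace}
Let $A$ be very ample on $V$ and let $L=A^N$ with $N\gg0$. There is
$\ell_0\in H^0(V,L)$ for which the map
$$H^0(V,\omega_V\otimes L^{p+1})\to H^0(V,\omega_V\otimes L^2),\qquad
\sigma\mapsto\Tr(\ell_0^{p-1}\sigma)$$
is surjective.
\end{lemma}
\begin{proof}
Let $\ell_0$ define an snc divisor $\Delta$ that is a sum of $N$ members
of $|A|$. Our map is obtained from the surjection
$\Tr:F_*(\omega_V(\Delta))\to\omega_V(\Delta)$ by tensoring with $L$ and
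taking sections. Call $V$ and the intersections of components of $\Delta$
strata. By the residue sequences, the kernel of this surjection is an
iterated extension of the sheaves $\ker(F_*\omega_M\to\omega_M)$, with
$M$ a stratum. It suffices to show that these become acyclic when
tensored with $L$.

Each stratum is reached from $V$ by at most four successive smooth
sections by members of $|A|$. So Serre vanishing on $V$, with the
restriction and conormal sequences, gives an $N_0$ depending only on
$(V,A)$ such that $\Omega^i_M\otimes A^m$ is acyclic for all $i$, all $M$
and all $m\geq N_0$. Let $B^i\subset Z^i\subset F_*\Omega^i_M$ be the
exact and the closed forms. Starting from $B^0=0$, the sequences
$$0\to B^i\to Z^i\to\Omega^i_M\to0,\qquad
0\to Z^i\to F_*\Omega^i_M\to B^{i+1}\to0$$
show that every $B^i\otimes A^N$ is acyclic for $N\geq N_0$. Take
$i=\dim M$.
\end{proof}

\subsection{Proof of \ref{main}, part 3.}
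Now $r\geq1$. In \ref{cone} take $L$ as in the lemma, so positive that
$H^0(L)\otimes H^0(\omega_V\otimes L^j)\to H^0(\omega_V\otimes L^{j+1})$
is onto for $j\geq1$, and let $\Lambda$ contain the section provided by
the lemma. The map of the lemma is a $p^{-1}$-linear map of finite
$k[t]$-modules. Surjectivity modulo $t$ is an open condition on
$\ell_0\in\Lambda$, so it holds for our general $\ell_0$. From now on we
localize at $(t)\subset k[t]$. By Nakayama's lemma and the rule
$\Tr(h^p\sigma)=h\Tr(\sigma)$ we get
\begin{equation}\label{onto}
\Tr\bigl(\ell_0^{p-1}H^0(\omega_V\otimes L^{pj+1})\bigr)
=H^0(\omega_V\otimes L^{j+1})\qquad(j\geq1).
\end{equation}

We first show that $S'=S/\ell S$ is $F$-rational at $o$, by a computation
in the style of \cite{Fed}. This ring is Cohen-Macaulay. As $D$ is
smooth, it is regular off the curve defined by $S_+$, and so it is
normal. Its canonical module is $\omega_S/\ell\omega_S$, with Frobenius
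trace $\Tr'(\nu)=\Tr(\ell^{p-1}\nu)$. The module $\omega_S$ is spanned by
the elements $\sigma u^\alpha$ with all $\alpha_i\geq1$ and
$\sigma\in H^0(\omega_V\otimes L^{|\alpha|})$. Such an element has degree
$|\alpha|\geq r+1\geq2$. We have
$\Tr(\sigma u^\beta)=\Tr(\sigma)u^{\beta/p}$ if $p$ divides every
$\beta_i$, and $\Tr(\sigma u^\beta)=0$ otherwise.

Given $\alpha$ with $|\alpha|=j+1$, put $\beta=p\alpha-(p-1,0,\dots,0)$,
so that $|\beta|=pj+1$. Only the term $(\ell_0u_0)^{p-1}$ of $\ell^{p-1}$
contributes to $\Tr'(\sigma u^\beta)$. Thus
$$\Tr'(\sigma u^\beta)=\Tr(\ell_0^{p-1}\sigma)\,u^\alpha .$$
By (\ref{onto}), $\Tr'$ maps degree $pj+1$ onto degree $j+1$ for all
$j\geq1$. A nonzero $\Tr'$-stable submodule of $\omega_{S',o}$ agrees
with $\omega_{S',o}$ on the regular locus, so it contains all homogeneous
elements of large degree. It then contains those of every degree. Hence
$\omega_{S',o}$ has no proper nonzero stable submodule, which means that
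$S'$ is $F$-rational at $o$ (\cite{Smi}).

Finally consider the Cohen-Macaulay ring
$S[\lambda]/(\ell-\lambda t^2)$. Its quotient by the nonzerodivisor
$\lambda$ is $S'$. Since $F$-rationality deforms (\cite{HH}) and is an
open condition (\cite{Vel}), this ring is $F$-rational at $(o,\lambda)$
for some $\lambda\neq0$. Over $\lambda\neq0$ the grading of $S$
identifies its spectrum with $X\times\mathbb G_m$. So $X$ is $F$-rational
at $o$.\qed

\subsection{An elliptic fourfold with a group action.}\label{constr}
We now prepare the proof of \ref{family}. Put $(n,m)=(2,1)$ if $p$ is
odd, and $(n,m)=(3,2)$ if $p=2$. Put $q=mp$. Then $q\equiv1\bmod n$.

Let $g:J\to\bP^1_\tau$ be the minimal elliptic surface given by
$$y^2=x(x^2+\tau^2x+1)\quad(p\mbox{ odd}),\qquad
y^2+\tau^2xy+y=x^3\quad(p=2).$$
In the coordinate $\tau'=1/\tau$ these equations become
$y^2=x(x^2+x+\tau'^4)$ and $y^2+xy+\tau'^6y=x^3$. All these cubics are
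smooth or nodal. So $g$ is semistable, and $R^1g_*\cO_J$ has degree $-m$.

Let $\zeta\in\mu_n$ act on $J$ by $(\tau,x,y)\mapsto(\zeta\tau,x,\zeta y)$
if $p$ is odd, and by $(\tau,x,y)\mapsto(\zeta^2\tau,\zeta^2x,y)$ if
$p=2$. In both cases $\tau$ is multiplied by $\zeta^p$, and the invariant
differential, $dx/2y$ or $dx/(\tau^2x+1)$, by $\zeta^{-1}$. If $\eta$ is
the dual generator of $R^1g_*\cO_J$ over $\bA^1_\tau$, then
$$R^1g_*\cO_J=\cO(-m\infty)\,\eta,\qquad\zeta^*\eta=\zeta\eta .$$

Let $C$ be a supersingular elliptic curve on which $\mu_n$ acts, with
$\zeta$ acting on $H^1(C,\cO_C)$ as multiplication by $\zeta$. For odd
$p$ use inversion, and for $p=2$ use an automorphism of order three of
$y^2+y=x^3$. Cover $C$ by two stable affine open sets $U_0$, $U_1$, and
represent a generator of $H^1(C,\cO_C)$ by $\xi\in\cO(U_0\cap U_1)$ with
$\zeta^*\xi=\zeta\xi$. As $C$ is supersingular, we may write
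$$\xi^p=w_1-w_0,\qquad w_i\in\cO(U_i),\qquad\zeta^*w_i=\zeta^pw_i .$$
The $dw_i$ glue to a regular form on $C$. It is not zero, for otherwise
the $w_i$ would be $p$-th powers and $\xi$ would be a coboundary. So it
vanishes nowhere, and $w_i$ is an \'etale coordinate on $U_i$.

Let $Q\to C\times\bA^1_s$ be the $\bP^1$-bundle with fibre coordinate
$z_i$ over $U_i\times\bA^1$, glued by
$$z_1=z_0+s\xi ,$$
and let $\Sigma$ be its section at infinity. The functions
$z_i^p-s^pw_i$ glue to a flat morphism $\varphi:Q\to\bP^1_\tau$ with
$\varphi^*(\infty)=p\Sigma$. (For fixed $s\neq0$ this is the well-known
fibration with a wild fibre on a ruled surface over $C$, cf.\ \cite{KU}.)
Put
$$W=Q\times_{\bP^1}J .$$
This is an integral fourfold, projective over $\bA^1_s$. Let
$\Gamma=\mu_n\times\mu_n$. We let $(a,b)\in\Gamma$ act through $a$ on $C$
and through $ab$ on $J$, and by $s\mapsto bs$, $z_i\mapsto ab\,z_i$. This
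respects the gluing and multiplies $\varphi$ by $(ab)^p$. So $\Gamma$
acts faithfully on $W$. Put $t=s^n$.

\begin{lemma}\label{invariants}
We have $H^0(W,\cO_W)^\Gamma=k[t]$ and $H^i(W,\cO_W)^\Gamma=0$ for $i>0$.
\end{lemma}
\begin{proof}
By flat base change the direct images of $\cO_W$ on $Q$ are $\cO_Q$ in
degree zero and $\cO_Q(-q\Sigma)\eta$ in degree one. The cohomology of
$\cO_Q$ is $k[s]\oplus k[s]\xi$, with invariants $k[t]$. It remains to
show that $\cO_Q(-q\Sigma)\eta$ has no invariant cohomology.

Its only nonzero direct image on $C\times\bA^1$ is the first one. This is
a vector bundle $\cH$ with basis $z_i^{-j}\eta$, $1\leq j\leq q-1$, over
$U_i\times\bA^1$. The bases are related by
\begin{equation}\label{glue}
z_1^{-j}=z_0^{-j}-j\,s\xi\,z_0^{-j-1}+\cdots\pmod{z_0^{-q}} .
\end{equation}
So the order of vanishing along $\Sigma$ defines a $\Gamma$-stable
filtration of $\cH$ whose graded pieces are trivial line bundles, with
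generators $z^{-j}\eta$. The first page of the resulting spectral
sequence has as a $k$-basis the classes
$$s^ez^{-j}\eta\ \mbox{ in degree }0,\qquad
s^e\xi z^{-j}\eta\ \mbox{ in degree }1\qquad(e\geq0,\ 1\leq j\leq q-1).$$
Their characters are $a^{1-j}b^{1-j+e}$ and $a^{2-j}b^{1-j+e}$
respectively. Therefore the invariants form free $k[t]$-modules with
bases
$$z^{-j}\eta\ \mbox{ in degree }0,\qquad
s\xi z^{-j-1}\eta\ \mbox{ in degree }1\qquad(j=1,\,1+n,\,\dots,\,q-n).$$
By (\ref{glue}) the first differential sends $z^{-j}\eta$ to
$-j\,s\xi z^{-j-1}\eta$. These $j$ are prime to $p$: they are at most
$p-2$ if $p$ is odd, and $j=1$ if $p=2$. So the second page has no
invariants.
\end{proof}

\begin{lemma}\label{resolve}
The variety $W$ is normal. It has a $\Gamma$-equivariant projective
resolution $\beta:\widetilde W\to W$ with
$R\beta_*\cO_{\widetilde W}=\cO_W$, on which $s=0$ is a normal crossing
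divisor.
\end{lemma}
\begin{proof}
Over the smooth locus of $g$ the variety $W$ is smooth over $\bA^1_s$.
Near a node of the fibre $g^{-1}(c)$, the surface $J$ is \'etale locally
$xy=\tau-c$, or $xy=1/\tau$ if $c=\infty$. So there $W$ is \'etale
locally a hypersurface in the smooth fivefold $\bA^2\times Q$. Consider
the following hypersurfaces in smooth fivefolds.

\smallskip
$(\mathrm M)$\quad $xy=z^p-s^pw$, where $x,y,z,s,w$ are \'etale
coordinates.

$(\mathrm M_r)$\quad $xy=e^rh$, where $x,y,e,h,v$ are \'etale coordinates
and $s$ is a unit times a squarefree monomial in $e$ and $v$.

\smallskip\noindent
The coordinates need not vanish at the point considered. In particular,
rescaling $x$ turns an equation $xy=e^r\cdot\mbox{unit}$ into one of type
$(\mathrm M_r)$.

For finite $c$ we find $(\mathrm M)$, with $z=z_i-c^{1/p}$ and $w=w_i$.
For $c=\infty$ we find $(\mathrm M_p)$, with $e=1/z_i$ and $v=s$. In all
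these models $s=0$ has normal crossings on the smooth locus. We describe
the blow-up of the reduced singular locus. Primes denote the new
coordinates, and the $y$-chart is symmetric to the $x$-chart.

\smallskip
The model $(\mathrm M)$ is singular along $x=y=z=s=0$. The $x$-chart is
smooth, with coordinates $x,z',s',w$ and $s=xs'$. The $s$-chart is
$x'y'=s^{p-2}(z'^p-w)$, of type $(\mathrm M_{p-2})$. The $z$-chart is
$x'y'=z^{p-2}(1-s'^pw)$ with $s=zs'$. It is of type $(\mathrm M_{p-2})$
too, because $1-s'^pw$ can replace $w$ as a coordinate where $s'\neq0$
and is a unit near $s'=0$.

For $r\geq2$ the model $(\mathrm M_r)$ is singular along $x=y=e=0$. The
$x$-chart is smooth, with coordinates $x,e',h,v$ and $e=xe'$. The
$e$-chart is of type $(\mathrm M_{r-2})$.

The model $(\mathrm M_1)$ is singular along $x=y=e=h=0$. The $x$-, $e$-
and $h$-charts are smooth. On them $e$ equals $xe'$, $e$ and $hx'y'$
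respectively, in each case a product of distinct coordinates other than
$v$. The model $(\mathrm M_0)$ is smooth.

\smallskip
Thus $W$ is locally a hypersurface that is smooth in codimension one, so
it is normal. Blowing up the reduced singular locus repeatedly is an
equivariant process, and it ends with a smooth $\widetilde W$ on which
$s=0$ has normal crossings.

At each step we locally blow up a smooth centre of codimension at least
three in a smooth fivefold, along which the hypersurface has multiplicity
two. Let $\gamma$ be this blow-up of the fivefold and $\Theta$ its
exceptional divisor. The ideal of the strict transform is the pull back
of the ideal of the hypersurface, twisted by $2\Theta$. By the bound on
the codimension, $R\gamma_*\cO(2\Theta)=R\gamma_*\cO=\cO$. So each step
preserves the derived direct image of the structure sheaf.
\end{proof}

\subsection{Proof of \ref{family}.}\label{pfamily}
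Apply (B) to $\widetilde W$ and the divisor $s=0$. We get a smooth
fourfold $V\to\widetilde W/\Gamma$, projective over $\bA^1_t$, whose
reduced fibre $G$ is snc. By (A) and lemma \ref{resolve},
$$H^i(V,\cO_V)=H^i(\widetilde W,\cO_{\widetilde W})^\Gamma
=H^i(W,\cO_W)^\Gamma .$$
So part 1 is lemma \ref{invariants}.

For $s=0$ the gluing in \ref{constr} is trivial and $\varphi=z^p$. Hence
the fibre of $W$ is $W_0=C\times Z$, where $Z$ is the base change of $J$
along $\tau=z^p$. The singularities of $Z$ are rational double points
$xy=z^p$, so $W_0$ has rational singularities. We have
$$H^2(Z,\cO_Z)=H^1(\bP^1,\cO(-q\infty))\,\eta
=\bigoplus_{j=1}^{q-1}k\,z^{-j}\eta ,$$
and $z^{-1}\eta$ is invariant. It pulls back to a nonzero class
$$\theta\in H^2(W_0,\cO_{W_0})^\Gamma=H^2(W_0/\Gamma,\cO).$$
As the order of $\Gamma$ is prime to $p$, the quotient $W_0/\Gamma$ is
the reduced fibre of $W/\Gamma$ over $t=0$. So $G$ maps to it, and
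$\theta$ gives a class in $H^2(G,\cO_G)$.

Let $G_1$ be the strict transform of $W_0/\Gamma$ in $V$, and let $W_0'$
be the normalization of the strict transform of $W_0$ in $\widetilde W$.
Then $W_0'$ is smooth, being the normalization of a component of a normal
crossing divisor. The map $G_1\to W_0/\Gamma$ factors through a proper
birational morphism $G_1\to W_0'/\Gamma$. By (A) for $W_0'\to W_0$, the
class $\theta$ is nonzero on $W_0'$, hence on $W_0'/\Gamma$. By (A) for
$G_1\to W_0'/\Gamma$, it is nonzero on $G_1$.\qed

\subsection{Proof of \ref{positive}.}
We may take $X$ affine. For the nilpotence we combine Frobenius on
thickenings with the theorem on formal functions, as in \cite{MvdK}. Fix
$i>0$. The spaces $H^i(\cO_{NE})$ are finite dimensional and their
projective limit is zero. So $H^i(\cO_{NE})\to H^i(\cO_E)$ is zero for
some $N$. For $p^e\geq N$ the map $F^e:\cO_E\to\cO_E$ factors through
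$\cO_{NE}$, and hence kills $H^i(E,\cO_E)$. If $E$ is Frobenius split,
then $F^e$ is also injective on this group, and $(*)$ follows from
(\ref{shift}).

Now let $\dim X\leq3$. Then $H^i(Y,-)$ vanishes on coherent sheaves for
$i\geq3$, so $H^2(Y,-)$ vanishes on every coherent sheaf that is
generated by global sections. In particular $H^2(E,\cO_E)=0$. Therefore
$\Pic^0(E)$ is smooth, of dimension $h^1(E,\cO_E)$. By (\ref{shift}) it
suffices to show that this group is trivial.

Let $Y_o$ be the scheme theoretic fibre over $o$. Its ideal sheaf is
generated by global sections, so $H^1(Y_o,\cO_{Y_o})=0$ and
$\Pic^0(Y_o)=0$. For $e\gg0$ the relative Frobenius $E\to E^{(p^e)}$
extends to $Y_o$. Hence the pull back
$\Pic^0(E^{(p^e)})\to\Pic^0(E)$ is zero. It sends $M^{(p^e)}$ to
$M^{\otimes p^e}$, so $\Pic^0(E)$ is killed by $p^e$. A smooth connected
commutative group with this property is unipotent. If it were nontrivial
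it would contain $\mathbb G_a$, and there would be a line bundle on
$E\times\bA^1$ that does not come from $E$. This is impossible by
\cite{Tra}, because $E$ is reduced and seminormal.\qed

\begin{thebibliography}{KKMS}
\bibitem[BBK]{BBK} J.~Baudin, F.~Bernasconi, T.~Kawakami, The
Frobenius-stable version of the Grauert-Riemenschneider vanishing theorem
fails, arXiv:2312.13456.
\bibitem[CR]{CR} A.~Chatzistamatiou, K.~R\"ulling, Higher direct images of
the structure sheaf in positive characteristic, Algebra Number Theory 5
(2011), 693--775.
\bibitem[Fe]{Fed} R.~Fedder, $F$-purity and rational singularity, Trans.
Amer. Math. Soc. 278 (1983).
\bibitem[HH]{HH} M.~Hochster, C.~Huneke, $F$-regularity, test elements,
and smooth base change, Trans. Amer. Math. Soc. 346 (1994).
\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo, F.~Orgogozo (eds.), Travaux de
Gabber sur l'uniformisation locale et la cohomologie \'etale des
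sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014).
\bibitem[KU]{KU} T.~Katsura, K.~Ueno, On elliptic surfaces in
characteristic $p$, Math. Ann. 272 (1985).
\bibitem[Ka1]{Kaw1} T.~Kawakami, On Steenbrink vanishing for rational
singularities in positive characteristic, arXiv:2507.04838.
\bibitem[Ka2]{Kaw2} T.~Kawakami, Local vanishing for $F$-pure threefolds,
arXiv:2604.14760.
\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat,
Toroidal embeddings I, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[Ko]{Kov} S.~Kov\'acs, Rational, log canonical, Du Bois
singularities: on the conjectures of Koll\'ar and Steenbrink, Compositio
Math. 118 (1999), 123--133.
\bibitem[MK]{MvdK} V.~B.~Mehta, W.~van der Kallen, On a
Grauert-Riemenschneider vanishing theorem for Frobenius split varieties
in characteristic $p$, Invent. Math. 108 (1992).
\bibitem[Ni]{Niz} W.~Nizio\l, Toric singularities: log-blow-ups and global
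resolutions, J. Algebraic Geom. 15 (2006).
\bibitem[Pi]{Pin} H.~Pinkham, Deformations of algebraic varieties with
$G_m$ action, Ast\'erisque 20 (1974).
\bibitem[Sa]{Sai} M.~Saito, Mixed Hodge complexes on algebraic varieties,
Math. Ann. 316 (2000).
\bibitem[Sc]{Sch} K.~Schwede, $F$-injective singularities are Du Bois,
Amer. J. Math. 131 (2009).
\bibitem[Sm]{Smi} K.~E.~Smith, $F$-rational rings have rational
singularities, Amer. J. Math. 119 (1997).
\bibitem[St]{Ste} J.~Steenbrink, Mixed Hodge structures associated with
isolated singularities, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem[To]{Tot} B.~Totaro, The failure of Kodaira vanishing for Fano
varieties, and terminal singularities that are not Cohen-Macaulay,
J. Algebraic Geom. 28 (2019), 751--771.
\bibitem[Tr]{Tra} C.~Traverso, Seminormality and Picard group, Ann. Scuola
Norm. Sup. Pisa 24 (1970).
\bibitem[V\'e]{Vel} J.~D.~V\'elez, Openness of the $F$-rational locus and
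smooth base change, J. Algebra 172 (1995).
\end{thebibliography}

\end{document}
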